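\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}[Proposition]{Lemma}
\newtheorem{Theorem}[Proposition]{Theorem}
\newtheorem{Corollary}[Proposition]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}_d}
\newcommand{\cB}{\overline{\mathbb{B}}_d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\U}{\mathrm{U}_d}
\newcommand{\Un}{\mathrm{U}^{(n)}}
\newcommand{\F}{\mathbf{F}_\pm}
\newcommand{\Fn}{\mathbf{F}_\pm^{(n)}}
\newcommand{\Q}{\mathbf{Q}_\pm}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
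\newcommand{\cC}{\mathcal{C}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\Var}{Var}

\title{On the Bahadur--Kiefer Representation of\\ Center-Outward Quantile Regions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a Bahadur--Kiefer theorem for empirical center-outward quantile regions that holds in every dimension $d$ and for every absolutely continuous distribution. The empirical transport map cannot converge faster than $n^{-1/d}$. The probability content of the regions it defines is nevertheless asymptotically linear at rate $n^{-1/2}$, uniformly in their order, with the same expansion as on the real line. No assumption is made on the support, the smoothness or the moments of the distribution. Our approach combines a change of measure with the Dirichlet law found by Xu~(2026) for optimal assignments. It gives an exact formula for the variance of the remainder and an exact exponential identity, from which a dimension-free version of Kiefer's bound follows. Under additional assumptions we obtain a law of the iterated logarithm, the exact order of the remainder for $d\geq3$, and a Gaussian limit for the remainder of Lipschitz scores for $d\geq5$.
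\end{abstract}

\noindent\textit{Keywords:} Optimal transportation; Bahadur representation; multivariate ranks; quantile regions; empirical processes.

\section{Introduction: center-outward quantile regions and their probability content}

The asymptotic theory of univariate distribution and quantile functions rests on three classical results. The Glivenko--Cantelli theorem gives consistency, and Donsker's theorem gives Gaussian fluctuations. The Bahadur--Kiefer theorem \cite{Bahadur,Kiefer} ties sample quantiles to the observations by writing them, up to a negligible remainder, as averages. For a continuous distribution function $F$ with empirical version $F_n$, it states that, almost surely,
\begin{equation}\label{classical}
\sup_{0<r<1}\sqrt n\,\Big|\big[F(F_n^{-1}(r))-r\big]+\big[F_n(F^{-1}(r))-r\big]\Big|
=O\big(n^{-1/4}(\log n)^{1/2}(\log\log n)^{1/4}\big).
\end{equation}
The first bracket is the error in the probability content of an empirical quantile region. The second is the centered proportion of observations in the true region. In this form the theorem requires no smoothness of $F$.

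Multivariate distribution and quantile functions based on measure transportation were introduced in \cite{CGHH} and \cite{HdBCM}. Let $\B$ be the open unit ball of $\R^d$, and let $\U$ be the spherical uniform distribution on $\B$, under which the direction and the distance to the origin are independent and uniform. If $\PP$ has a density, McCann's theorem \cite{McCann} provides a $\PP$-a.e.\ unique gradient $\F=\nabla\varphi$ of a convex function such that $\F\sharp\PP=\U$. This is the \emph{center-outward distribution function} of $\PP$. The potential $\varphi$ can be chosen $1$-Lipschitz on $\R^d$, and $\Q=\nabla\varphi^*$ is the \emph{quantile function}. The \emph{quantile region}
$$\cC(r):=\{\x:\ |\F(\x)|\leq r\},\qquad 0\leq r\leq1,$$
has probability $r$. Empirical versions are obtained from an optimal assignment of the sample to a grid in $\B$.

The first of the three classical theorems is well understood in this setting. The Glivenko--Cantelli theorem of \cite{HdBCM} relies on the continuity of $\F$. This continuity was proved by Figalli \cite{Figalli} for nonvanishing densities on $\R^d$, by del Barrio, Gonz\'alez-Sanz and Hallin \cite{dBGH} for convex supports, and in \cite{dBG} for non-convex ones; see also \cite{GhosalSen}. Finer results run into the curse of dimensionality. For $d\geq3$, the empirical map converges at rate $n^{-1/d}$ even in smooth cases \cite{DGS,Plugin}. Central limit theorems have been obtained for smoothed maps \cite{SmoothCLT} and for empirical potentials \cite{GMS}, and the influence function of transport quantiles has been computed in \cite{GSWA}. All of these require regularity of the underlying distributions.

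Two recent papers are closer to ours. Ndiaye \cite{Ndiaye} extends the empirical distribution function to all of $\R^d$ by including the point $\x$ in the assignment. He shows that the resulting regions $\cC_n(r)$ have exactly the nominal probability content $r_n$ \emph{on average}. In a study of the mean cost of random matchings, Xu \cite{Xu} proves that the probabilities of the cells of this construction follow a uniform Dirichlet distribution. It follows that $\PP(\cC_n(r))$ has, for each $n$, the same Beta distribution as in dimension one, which gives the counterpart of Donsker's theorem. This is a statement about marginal laws. It does not say how $\PP(\cC_n(r))$ depends on the observations, so it does not give joint limits with other statistics, power under local alternatives, or the behavior along a growing sample.

The goal of this paper is to supply the third theorem. We show that, for \emph{every} $\PP$ with a density and \emph{every} $d$,
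\begin{equation}\label{goal}
\PP\big(\cC_n(r)\big)-r_n=-\frac1n\sum_{i=1}^n\Big(I\big[\X_i\in\cC(r)\big]-r\Big)+o_\PP(n^{-1/2})\qquad\text{uniformly in }r\in[0,1].
\end{equation}
The same holds when balls are replaced with half-spaces, rectangles or general score functions. In particular, \eqref{goal} covers distributions with non-convex or disconnected supports, for which $\Q$ can be discontinuous. To the best of our knowledge, no such representation was available for $d\geq2$, even for smooth densities.

Technically, our main result is Theorem~\ref{th:main}. The usual proof of \eqref{classical} controls the oscillations of the empirical process over a class of sets that contains the empirical regions. Here those regions depend on $n$ parameters fitted to the same $n$ observations, and we do not attempt to control such a class. Instead, we apply Xu's theorem to exponential tilts of $\PP$. This yields an exact identity (Lemma~\ref{lem:identity}), according to which the remainder behaves like a sum of $n+1$ independent centered variables drawn from the error of the empirical ranks. Consistency of the ranks is then all that \eqref{goal} requires.

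Section~\ref{sec2} contains the definitions, the facts we need on optimal assignments, and the main result. Section~\ref{sec3} examines the remainder more closely under additional assumptions. It provides a law of the iterated logarithm, shows that Kiefer's exponent $1/4$ becomes $1/(2d)$ for $d\geq3$, and establishes a second-order Gaussian limit.

\section{Bahadur--Kiefer representation of center-outward quantile regions}\label{sec2}

\subsection{Empirical center-outward quantile regions}

Throughout, $\PP$ is a probability measure on $\R^d$ with Lebesgue density $p$, and $\X_1,\X_2,\ldots$ are independent with distribution $\PP$. We write $\mu f$ for $\int f\,d\mu$ and $\Var_\mu f$ for the variance of $f$ under $\mu$. The symbols $\E$ and $\Pr$ refer to the sample. Constants $C$ do not depend on $n$ and may change from line to line.

For $n\geq1$, put $N:=n+1$. Fix a \emph{grid} of $N$ distinct points $\uu_0,\ldots,\uu_n$ in $\B$, depending on $n$, and let $\Un$ be the uniform distribution on it. In asymptotic statements we assume that $\Un\to\U$ weakly. For $k=0,\ldots,n$, let
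$$M_k:=\max_\sigma\sum_{i=1}^n\langle\X_i,\uu_{\sigma(i)}\rangle,$$
where $\sigma$ ranges over the bijections from $\{1,\ldots,n\}$ to $\{0,\ldots,n\}\setminus\{k\}$, and let $\sigma_k$ be a maximizer. Following \cite{Ndiaye}, define
\begin{equation}\label{defphi}
\varphi_n(\x):=\max_{0\leq k\leq n}\big(\langle\x,\uu_k\rangle+M_k\big),\qquad \Fn:=\nabla\varphi_n .
\end{equation}
Let $\cL_k$ be the set of points at which $k$ is the only maximizer in \eqref{defphi}. These \emph{cells} are convex polyhedra, they cover $\R^d$ up to finitely many hyperplanes, and $\Fn=\uu_k$ on $\cL_k$. Thus $\Fn(\x)$ is the grid point that $\x$ receives when $\X_1,\ldots,\X_n,\x$ are optimally assigned to the grid. For $d=1$, the cells are the $n+1$ intervals determined by the order statistics.

The \emph{empirical quantile regions} are the closed nested sets
$$\cC_n(r):=\{\x:\ \partial\varphi_n(\x)\cap r\cB\neq\emptyset\},$$
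which coincide with $\{|\Fn|\leq r\}$ up to null sets. Their nominal content is $r_n:=\Un(r\cB)$.

Put $\nu_n:=\Fn\sharp\PP=\sum_k\PP(\cL_k)\,\delta_{\uu_k}$. For a Borel function $g:\R^d\to\R$ with $\U g^2<\infty$, called a \emph{score}, define
$$\alpha_n(g):=\frac1{\sqrt N}\sum_{i=1}^n\big(g(\F(\X_i))-\U g\big),\qquad
\beta_n(g):=\sqrt N\,\big(\nu_ng-\Un g\big),\qquad \rho_n:=\alpha_n+\beta_n .$$
Here $\alpha_n$ is the empirical process of the true ranks, $\beta_n$ is the process of probability contents, and $\rho_n$ is the Bahadur--Kiefer remainder. We identify sets with their indicators and abbreviate $\alpha_n(r\cB)$ to $\alpha_n(r)$, and likewise for $\beta_n$ and $\rho_n$. For instance, $\beta_n(r)=\sqrt N\,(\PP(\cC_n(r))-r_n)$.

\subsection{Some exact results for optimal assignments}

The results of this subsection are known, and we include short proofs for completeness. The first is a form of the tropical Cramer rule (see \cite{AGG}). It shows that $\partial\varphi_n$ is a cyclically monotone interpolation of the empirical distribution function of \cite{HdBCM}, computed from any $n$ of the $n+1$ grid points.

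\begin{Lemma}\label{lem:interp}
For all $i$ and $k$, the index $\sigma_k(i)$ attains the maximum in \eqref{defphi} at $\x=\X_i$.
\end{Lemma}

\begin{proof}
Put $j:=\sigma_k(i)$, so that $j\neq k$, and let $l\neq j$. Superimpose the matchings $\sigma_k$ and $\sigma_l$, and replace one copy of the edge $(i,j)$ with $(i,l)$. In the resulting bipartite multigraph, the grid indices $j$ and $k$ have degree one and all other vertices have degree two. The multigraph is therefore a union of even cycles and of a path of even length from $j$ to $k$. Coloring the edges alternately splits it into two assignments of the sample, one omitting $k$ and the other omitting $j$. Hence
$$M_k+M_l-\langle\X_i,\uu_j\rangle+\langle\X_i,\uu_l\rangle\leq M_k+M_j,$$
which is the claim.
\end{proof}

The next result is due to Xu \cite[proof of Theorem~2 and Section~2.1]{Xu}. The argument below is a variant of his computation of moments.

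\begin{Proposition}[Xu]\label{prop:xu}
For every $\PP$ with a density, the vector $D:=(\PP(\cL_0),\ldots,\PP(\cL_n))$ has the Dirichlet distribution with parameters $(1,\ldots,1)$.
\end{Proposition}

\begin{proof}
Fix nonnegative integers $a_0,\ldots,a_n$ with sum $m$, and consider $\X_1,\ldots,\X_{n+m}$. For $J\subseteq\{1,\ldots,n+m\}$ of size $n$, construct $M_k^J$, $\varphi^J$ and $\cL_k^J$ from $(\X_i)_{i\in J}$. Let $\mathcal E_J$ be the event that, for each $k$, exactly $a_k$ of the other $m$ observations lie in $\cL_k^J$. Then
$$\Pr(\mathcal E_J)=\frac{m!}{\prod_ka_k!}\,\E\prod_kD_k^{a_k}.$$

We claim that the events $\mathcal E_J$ are disjoint. Let $\widetilde M_k$ be the maximum of $\sum_{i\leq n+m}\langle\X_i,\uu_{\sigma(i)}\rangle$ over the maps $\sigma$ that take the value $k$ exactly $a_k$ times and every other value $l$ exactly $a_l+1$ times. This quantity does not involve $J$. By \eqref{defphi},
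$$\widetilde M_k\leq\sum_{i\leq n+m}\varphi^J(\X_i)-\sum_l(a_l+1)M_l^J+M_k^J .$$
On $\mathcal E_J$ equality holds: use the optimal assignment omitting $k$ on $J$, apply Lemma~\ref{lem:interp}, and send every other observation to the index of its cell. So, on $\mathcal E_J$, the function $\varphi^J$ differs by a constant from $\widetilde\varphi:=\max_k(\langle\cdot,\uu_k\rangle+\widetilde M_k)$. At each $\X_i$ with $i\notin J$, the maximum defining $\varphi^J$ is attained once. At each $\X_i$ with $i\in J$, it is attained both by $j=\sigma_0(i)$ and by $\sigma_j(i)\neq j$, again by Lemma~\ref{lem:interp}. Hence $J$ is the set of indices $i$ such that $\widetilde\varphi$ is not differentiable at $\X_i$, and the claim follows.

Consequently $\Pr(\mathcal E_J)\leq\binom{n+m}{n}^{-1}$. For fixed $J$, these probabilities add up to one as $(a_0,\ldots,a_n)$ runs over its $\binom{n+m}{n}$ possible values, so equality holds in each case. This gives $\E\prod_kD_k^{a_k}=n!\prod_ka_k!/(n+m)!$, and these are the moments of the Dirichlet distribution.
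\end{proof}

In other words, $D$ is distributed as $(\xi_0,\ldots,\xi_n)/S$, where the $\xi_k$ are independent standard exponential variables and $S:=\sum_k\xi_k$ is independent of the ratio. In particular,
\begin{equation}\label{moments}
\E\,\nu_ng=\Un g\qquad\text{and}\qquad\E\big(\nu_ng-\Un g\big)^2=\frac{\Var_{\Un}g}{N+1}.
\end{equation}
We shall also use a classical formula for Dirichlet averages: for positive $b_0,\ldots,b_n$,
\begin{equation}\label{average}
\E\Big(\sum_kb_kD_k\Big)^{-N}=\prod_kb_k^{-1}.
\end{equation}
Both sides equal $\E\exp(-\sum_k(b_k-1)\xi_k)$. For the left-hand side, condition on the ratio and use that $S$ is Gamma distributed with shape $N$.

\begin{Lemma}\label{lem:consistency}
As $n\to\infty$, $\E\int|\Fn-\F|\,d\PP\to0$.
\end{Lemma}

\begin{proof}
By \eqref{moments}, every subsequence has a further subsequence along which $\nu_n\to\U$ weakly, almost surely. Fix an outcome for which this holds. The convex functions $\varphi_n-\varphi_n(\mathbf 0)$ are $1$-Lipschitz, so they form a relatively compact family for locally uniform convergence. If $\phi$ is a limit point, the corresponding gradients converge a.e.\ to $\nabla\phi$. Hence $\nabla\phi\sharp\PP=\U$, and $\nabla\phi=\F$ $\PP$-a.e.\ by McCann's theorem. The lemma follows by bounded convergence.
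\end{proof}

\subsection{Main result}

For a function $g$ on the grid and $h\in L^2(\PP)$, put
$$T(g,h):=N\big(\nu_ng-\Un g\big)+\sum_{i=1}^n\big(h(\X_i)-\PP h\big),\qquad f_n:=g\circ\Fn-h .$$
Then $\rho_n(g)=T(g,g\circ\F)/\sqrt N$. When $h$ is bounded, let
$$\kappa_n(s):=\log\int e^{s(f_n-\PP f_n)}\,d\PP$$
be the cumulant generating function of $f_n$. It is nonnegative and depends on the sample.

The key step is the following identity, which is analogous to Wald's identity for random walks. It rests on a simple observation: the cells are functions of the sample alone, so Proposition~\ref{prop:xu} can be applied to any change of the measure $\PP$.

\begin{Lemma}\label{lem:identity}
If $h$ is bounded, then, for every $s\in\R$,
\begin{equation}\label{wald}
\E\exp\big\{-s\,T(g,h)-N\kappa_n(s)\big\}=\Big(\int e^{-s(h-\PP h)}\,d\PP\Big)^{-1}\leq1 .
\end{equation}
For every $h\in L^2(\PP)$,
\begin{equation}\label{isometry}
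\E\,T(g,h)^2=N\,\E\Var_\PP f_n-\Var_\PP h .
\end{equation}
\end{Lemma}

\begin{proof}
Adding a constant to $h$ changes neither $T$ nor $\kappa_n$, so assume $\PP h=0$. Replacing $(g,h)$ with $(sg,sh)$, assume also that $s=1$. Put $b_k:=e^{g(\uu_k)}$ and $z:=\PP e^{-h}$, and let $\PP'$ be the probability measure with density $e^{-h}p/z$. Since $\PP f_n=\nu_ng$,
$$-T(g,h)-N\kappa_n(1)=\sum_{k=0}^ng(\uu_k)-\sum_{i=1}^nh(\X_i)-N\log\int e^{f_n}d\PP,$$
and
$$\int e^{f_n}d\PP=z\sum_kb_k\PP'(\cL_k).$$
The factor $\prod_ie^{-h(\X_i)}$ is $z^n$ times the likelihood ratio of a sample from $\PP'$. Writing $\E'$ for the expectation under such a sample, we find that the left-hand side of \eqref{wald} equals
$$z^{n-N}\,\Big(\prod_kb_k\Big)\;\E'\Big(\sum_kb_k\PP'(\cL_k)\Big)^{-N}.$$
By Proposition~\ref{prop:xu} applied to $\PP'$ and by \eqref{average}, this is $z^{-1}$. Jensen's inequality gives $z\geq1$, and \eqref{wald} is proved.

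For fixed $n$ and bounded $h$, both $T$ and $f_n$ are bounded, and $\kappa_n(s)=\frac{s^2}2\Var_\PP f_n+O(|s|^3)$ uniformly in the sample. Comparing the coefficients of $s^2$ in \eqref{wald} gives \eqref{isometry}. Both sides of \eqref{isometry} are continuous in $h\in L^2(\PP)$, so it extends to that space.
\end{proof}

\begin{Corollary}\label{cor:bernstein}
Let $A$ and $B$ be Borel sets, let $\delta:=\PP\big((\Fn)^{-1}(A)\,\triangle\,B\big)$, and let $t\geq1$. With probability at least $1-2(N+1)e^{-t}$,
$$|T(A,B)|\leq3\sqrt{Nt\delta}+2t .$$
\end{Corollary}

\begin{proof}
Here $f_n$ takes values in $\{-1,0,1\}$ and $\PP f_n^2=\delta$. For $|s|\leq1$, we therefore have $\kappa_n(s)\leq\PP(e^{sf_n}-1-sf_n)\leq s^2\delta$. Let $\mathcal S$ be the set of powers of $1/2$ in $[N^{-1/2}/2,1]$. It has at most $N+1$ elements. Apply Markov's inequality to \eqref{wald} at $\pm s$ for each $s\in\mathcal S$. With the stated probability,
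$$|T(A,B)|\leq N\delta s+t/s\qquad\text{for all }s\in\mathcal S.$$
If $N\delta\leq t$, take $s=1$. Otherwise $s^*:=\sqrt{t/(N\delta)}$ lies in $[N^{-1/2},1)$, and we take $s\in\mathcal S\cap[s^*/2,s^*]$.
\end{proof}

We can now prove the main result. Let $\delta_n(r):=\PP\big(\cC_n(r)\triangle\,\cC(r)\big)$.

\begin{Theorem}\label{th:homeo}\label{th:main}
Let $d\geq1$ and let $\PP$ be any probability measure on $\R^d$ with a density.

(i) For every score $g$ and every $n$,
\begin{equation}\label{exactvar}
\E\,\rho_n(g)^2=\E\Var_\PP\big(g\circ\Fn-g\circ\F\big)-\frac1N\Var_{\U}g .
\end{equation}
If $g$ is $\U$-a.e.\ continuous and $\Un g^2\to\U g^2$, then $\E\,\rho_n(g)^2\to0$.

(ii) Let $\mathcal A$ be a pointwise measurable Vapnik--Chervonenkis class of convex Borel sets, for instance $\{r\cB:0\leq r\leq1\}$. Then
$$\sup_{A\in\mathcal A}|\rho_n(A)|\to0\quad\text{in probability},$$
and $(\alpha_n,\beta_n)$ converges weakly in $\ell^\infty(\mathcal A)^2$ to $(\mathbb G,-\mathbb G)$, where $\mathbb G$ is a $\U$-Brownian bridge.

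(iii) For every $n$, every grid and every $t\geq1$, with probability at least $1-2(n+2)^3e^{-t}$,
\begin{equation}\label{kiefer}
|\rho_n(r)|\leq3\sqrt{t\,\delta_n(r)}+\frac{6t}{\sqrt N}\qquad\text{for all }r\in[0,1].
\end{equation}
\end{Theorem}

\begin{proof}
{\it (i)} Equation \eqref{exactvar} is \eqref{isometry} with $h=g\circ\F$. Let $\X\sim\PP$ be independent of the sample. By Lemma~\ref{lem:consistency}, $\Fn(\X)\to\F(\X)$ in probability. Since $\F(\X)\sim\U$, it follows that $g(\Fn(\X))\to g(\F(\X))$ in probability. By \eqref{moments}, the second moment of $g(\Fn(\X))$ is $\Un g^2$, which tends to that of $g(\F(\X))$. The convergence therefore holds in $L^2$, and the right-hand side of \eqref{exactvar} tends to zero.

{\it (ii)} Convex sets have $\U$-null boundaries. By Ranga Rao's theorem \cite{Rao}, the supremum $\omega_n$ of $|\Un(A)-\U(A)|$ over all convex Borel sets tends to zero. Part {\it (i)} then gives $\rho_n(A)\to0$ in probability for each $A\in\mathcal A$.

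The class $\mathcal A$ is totally bounded for the semimetric $\U(A\triangle A')^{1/2}$. It is also $\U$-Donsker, so $\alpha_n$ is asymptotically equicontinuous and converges weakly to $\mathbb G$ \cite[Sections~2.5 and~2.6]{vdVW}. It remains to show that $\beta_n$ is asymptotically equicontinuous. By Proposition~\ref{prop:xu}, $\beta_n$ has the distribution of the process
$$A\mapsto\frac NS\big(\zeta_n(A)-\Un(A)\,\zeta_n(\R^d)\big),\qquad\zeta_n(A):=\frac1{\sqrt N}\sum_{k=0}^n(\xi_k-1)\,I[\uu_k\in A].$$
Here $N/S\to1$, $\zeta_n(\R^d)$ is bounded in probability, and $|\Un(A)-\Un(A')|\leq\U(A\triangle A')+2\omega_n$. So it suffices to treat $\zeta_n$.

We check the three conditions of \cite[Theorem~2.11.1]{vdVW}. First, the envelopes $|\xi_k-1|/\sqrt N$ satisfy the Lindeberg condition. Second, since $A\cap A'$ is convex,
$$\E\big(\zeta_n(A)-\zeta_n(A')\big)^2=\Un(A\triangle A')\leq\U(A\triangle A')+4\omega_n .$$
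Third, the random semimetric of that theorem is the $L^2$ distance for the measure $N^{-1}\sum_k(\xi_k-1)^2\delta_{\uu_k}$, whose total mass is bounded in probability. The uniform polynomial bound on the covering numbers of $\mathcal A$ thus gives the entropy condition. Hence $\zeta_n$, $\beta_n$ and $\rho_n$ are asymptotically equicontinuous, and {\it (ii)} follows.

{\it (iii)} The balls $r\cB$ leave at most $N+1$ different traces on the grid. Apply Corollary~\ref{cor:bernstein} to each of these traces and each of the sets $B_j:=\cC(j/N)$, $j=0,\ldots,N$. All the resulting inequalities hold together with probability at least $1-2(N+1)^3e^{-t}$. Given $r$, choose $j$ with $j/N\leq r\leq(j+1)/N$. Since $B_j\subseteq\cC(r)\subseteq B_{j+1}$ and $\PP(B_{j+1}\setminus B_j)=1/N$,
$$T(r\cB,B_j)-1\leq T(r\cB,\cC(r))\leq T(r\cB,B_{j+1})+1 .$$
For both outer terms, the quantity $\delta$ of Corollary~\ref{cor:bernstein} is at most $\delta_n(r)+1/N$. Therefore
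$$\sqrt N\,|\rho_n(r)|\leq3\sqrt{t\,(N\delta_n(r)+1)}+2t+1\leq3\sqrt{Nt\,\delta_n(r)}+6t .\qedhere$$
\end{proof}

Part {\it (ii)} contains \eqref{goal}. Part {\it (iii)} and the Borel--Cantelli lemma give
\begin{equation}\label{asbound}
\sup_r|\rho_n(r)|=O\Big(\sqrt{\log n\;\sup\nolimits_r\delta_n(r)}+n^{-1/2}\log n\Big)\quad\text{a.s.}
\end{equation}
For $d=1$ and an equispaced grid, $\sup_r\delta_n(r)=O(\sqrt{n^{-1}\log\log n})$ a.s., and \eqref{asbound} gives exactly the order in \eqref{classical}.

The theorem has two direct statistical consequences. First, a statistician who knew $\F$ could use the region $\cC(\hat r)$, where $\hat r$ is the $(Nr_n)$th smallest of the values $|\F(\X_i)|$. For $0<r<1$, comparing \eqref{goal} with \eqref{classical} gives
$$\PP(\cC_n(r))-\PP(\cC(\hat r))=o_\PP(n^{-1/2}).$$
To first order, estimating the shape of the region has no effect on its coverage, whatever the dimension. Second, the convergence of $\rho_n$ to zero persists under alternatives contiguous to $\PP$. A goodness-of-fit test of $\PP$ based on $-\beta_n$ is exactly distribution-free and does not require computing $\F$. It has the same limiting local power as the corresponding test based on $\alpha_n$.

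We close the section with two comments on scope. Lemma~\ref{lem:identity} uses no geometry. It holds with the same proof on any measurable sample space, with $\langle\x,\uu_k\rangle$ replaced by measurable functions $c_k(\x)$ whose pairwise differences have no atoms under $\PP$. On the other hand, our results concern the interpolation \eqref{defphi}, and we make no claim about other cyclically monotone interpolations.

\section{Some further properties of the Bahadur--Kiefer remainder}\label{sec3}

This section contains three refinements of Theorem~\ref{th:main}, concerning the almost sure behavior of the remainder, its exact order, and its limit distribution. The first and third use the following bound on the distance to a gradient in terms of a duality gap. Estimates of this type are well known; see, for example, \cite{LiNochetto}.

\begin{Lemma}\label{lem:gap}
Assume that $p$ is bounded. Let $\phi$ be convex and $1$-Lipschitz on $\R^d$, and let $(\X,\Z)$ be a random pair with $\X\sim\PP$ and $\E[\phi(\X)+\phi^*(\Z)-\langle\X,\Z\rangle]\leq\gamma$. Then, for all $\epsilon,R>0$,
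$$\E|\Z-\nabla\phi(\X)|\leq d\Big(\frac\gamma\epsilon+2\epsilon(2R)^{d-1}\|p\|_\infty+2\,\PP(|\x|>R)\Big).$$
In particular, the left-hand side is at most $C\sqrt\gamma$ if $\PP$ has bounded support, with $C$ depending only on $\PP$.
\end{Lemma}

\begin{proof}
Let $\e$ be a coordinate vector and put $\Gamma:=\phi(\x)+\phi^*(\z)-\langle\x,\z\rangle$. The inequalities $\phi^*(\z)\geq\langle\x\pm\epsilon\e,\z\rangle-\phi(\x\pm\epsilon\e)$ give
$$\frac{\phi(\x)-\phi(\x-\epsilon\e)}\epsilon-\frac\Gamma\epsilon\leq\langle\z,\e\rangle\leq\frac{\phi(\x+\epsilon\e)-\phi(\x)}\epsilon+\frac\Gamma\epsilon .$$
The derivative $\langle\nabla\phi(\x),\e\rangle$ lies between the two difference quotients. Hence $|\langle\z-\nabla\phi(\x),\e\rangle|\leq\Gamma/\epsilon+\omega(\x)$, where
$$\omega(\x):=\big(\phi(\x+\epsilon\e)+\phi(\x-\epsilon\e)-2\phi(\x)\big)/\epsilon\in[0,2].$$
The integral of $\omega$ along a line parallel to $\e$ telescopes and is at most $2\epsilon$. Thus $\PP\omega\leq2\epsilon(2R)^{d-1}\|p\|_\infty+2\PP(|\x|>R)$. Summing over the coordinates proves the bound, and optimizing in $\epsilon$ gives the last assertion.
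\end{proof}

Our first result describes the regions along a growing sample. It covers all log-concave distributions, as well as bounded densities with arbitrary bounded support. We write $W_q$ for the Wasserstein distance of order $q$.

\begin{Proposition}\label{prop:lil}
Assume that $p$ is bounded, that $\PP$ has finite second moments, and that $W_2(\Un,\U)=O(n^{-a})$ for some $a>0$. Then there exists $b>0$ such that $\sup_r|\rho_n(r)|=O(n^{-b})$ a.s. Consequently,
$$\limsup_{n\to\infty}\sqrt{\frac n{2\log\log n}}\ \sup_{0\leq r\leq1}\big|\PP(\cC_n(r))-r_n\big|=\frac12\quad\text{a.s.}$$
\end{Proposition}

\begin{proof}
Cover $\B$ with $O(n^{1/4})$ disjoint cubes of side $n^{-1/(4d)}$. Corollary~\ref{cor:bernstein} with $B=\emptyset$ and the Borel--Cantelli lemma show that, almost surely, $|\nu_n(A)-\Un(A)|=O(\sqrt{n^{-1}\log n})$ uniformly over these cubes. Hence $W_1(\nu_n,\Un)=O(n^{-1/(4d)})$ a.s. Since $W_2^2\leq2W_1$ on $\B$, the distance $w:=W_2(\nu_n,\U)$ is a.s.\ bounded by a constant times a negative power of $n$.

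Now fix the sample, and let $\E$ refer to an independent $\X\sim\PP$ and to auxiliary variables. By gluing optimal couplings, we can construct $\Z\sim\nu_n$ and $\Z'\sim\U$ with
$$\E|\Z-\F(\X)|^2=\E|\Z'-\Fn(\X)|^2=w^2.$$
The vectors $\Z$ and $\Fn(\X)$ have the same law, and $\E\langle\X,\Z'\rangle\leq\E\langle\X,\F(\X)\rangle$ by the optimality of $\F$. Therefore
\begin{align*}
\E[\varphi_n(\X)+\varphi_n^*(\Z)-\langle\X,\Z\rangle]&=\E\langle\X,\Fn(\X)-\Z\rangle\\
&\leq\E\langle\X,\Fn(\X)-\Z'\rangle+\E\langle\X,\F(\X)-\Z\rangle\leq Cw .
\end{align*}
Apply Lemma~\ref{lem:gap} with $\epsilon=w^{1/2}$ and $R=w^{-1/(4d)}$, and use Chebyshev's inequality. This gives $\int|\Fn-\F|\,d\PP\leq Cw^{1/(2d)}$.

For almost every $\x\in\cC_n(r)\triangle\,\cC(r)$, we have $\big||\F(\x)|-r\big|\leq|\Fn(\x)-\F(\x)|$. Since $|\F|$ is uniformly distributed under $\PP$,
$$\delta_n(r)\leq2\eta+\frac1\eta\int|\Fn-\F|\,d\PP\qquad\text{for all }\eta>0 .$$
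Hence $\sup_r\delta_n(r)\leq Cw^{1/(4d)}$, and the first assertion follows from \eqref{asbound}. The second then follows from the Chung--Smirnov law \cite{Chung} for the uniform variables $|\F(\X_i)|$.
\end{proof}

Next, we determine the order of the remainder in regular cases. The map $\Phi(\y):=|\y|^{d-1}\y$ is $d$-Lipschitz on $\B$ and pushes the normalized Lebesgue measure $\lambda_d$ on $\B$ forward to $\U$. It accounts for the singularity of $\U$ at the origin.\medskip

\noindent{\bf Assumption L.} The map $\F$ is $L$-Lipschitz on $\R^d$ and $\Q\circ\Phi$ is $L$-Lipschitz on $\B$. The grid satisfies $W_2(\Phi^{-1}\sharp\Un,\lambda_d)=O(n^{-1/d})$.\medskip

The conditions on $\PP$ hold, for example, for spherical distributions on a ball whose density is bounded away from zero and infinity.

\begin{Proposition}\label{prop:order}
If $d\geq3$ and Assumption~L holds, there exist constants $0<c\leq C$ such that, for $n$ large enough,
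$$c\,n^{-1/d}\leq\E\int_0^1\rho_n(r)^2\,dr\leq C\,n^{-1/d}.$$
\end{Proposition}

\begin{proof}
Put $\eta:=N^{-1/d}$. By \eqref{exactvar} and \eqref{moments},
$$\E\,\rho_n(r)^2=\E\,\delta_n(r)-(r_n-r)^2+O(1/N)$$
uniformly in $r$. We have $\sup_r|r_n-r|\to0$ and $\int_0^1|r_n-r|\,dr\leq W_1(\Un,\U)=O(\eta)$. Integrating over $r$ therefore gives
\begin{equation}\label{L1}
\E\int_0^1\rho_n(r)^2\,dr=\E\int\big||\Fn|-|\F|\big|\,d\PP+o(\eta).
\end{equation}

For the upper bound, we use the standard stability argument for smooth maps (compare \cite{DGS,Plugin}). Put $\Gamma(\x,\uu):=\varphi(\x)+\varphi^*(\uu)-\langle\x,\uu\rangle$. Since $\nabla\varphi$ is $L$-Lipschitz, $\Gamma(\x,\uu)\geq|\uu-\F(\x)|^2/(2L)$. If $\uu=\Phi(\y)$, $\vv=\Phi(\y')$ and $\x=\Q(\vv)$, the convexity of $\varphi^*$ gives
$$\Gamma(\x,\uu)\leq\langle\Q(\uu)-\Q(\vv),\uu-\vv\rangle\leq dL\,|\y-\y'|^2 .$$
Add an independent observation $\X_0$, and let $\sigma$ be the optimal assignment of $\X_0,\ldots,\X_n$ to the grid. It minimizes $\sum_i\Gamma(\X_i,\uu_{\sigma(i)})$. Almost surely, $\uu_{\sigma(i)}$ is the value at $\X_i$ of the map \eqref{defphi} computed from the other $n$ observations. Let $\hat\lambda$ be the empirical measure of the $N$ independent $\lambda_d$-distributed points $\Phi^{-1}(\F(\X_i))$. By exchangeability,
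$$\E\int|\Fn-\F|^2d\PP=\frac1N\,\E\sum_{i=0}^n|\uu_{\sigma(i)}-\F(\X_i)|^2\leq2dL^2\,\E\,W_2^2\big(\hat\lambda,\Phi^{-1}\sharp\Un\big).$$
For $d\geq3$, $\E W_2^2(\hat\lambda,\lambda_d)=O(\eta^2)$. Indeed, the corresponding bound holds for the uniform distribution on a cube \cite{GoldmanTrevisan}, and $\lambda_d$ is a Lipschitz image of that distribution \cite{GHKR}. Hence
\begin{equation}\label{L2}
\E\int|\Fn-\F|^2d\PP\leq C\eta^2 ,
\end{equation}
which, with \eqref{L1}, proves the upper bound.

For the lower bound, let $\X\sim\PP$ be independent of the sample. By \eqref{L2}, we can fix $K$ such that $\Pr(|\Fn(\X)-\F(\X)|>K\eta)\leq1/8$. For $\epsilon>0$, let
$$H_k:=\big\{\vv:\ |\vv|\geq1/2,\ |\vv-\uu_k|\leq K\eta,\ \big||\vv|-|\uu_k|\big|\leq\epsilon\eta\big\}.$$
For large $n$, the points of $H_k$ have their norms in an interval of length $2\epsilon\eta$ and their directions within distance $4K\eta$ of that of $\uu_k$. Thus $\U(\bigcup_kH_k)\leq CN\epsilon\eta(K\eta)^{d-1}=C\epsilon K^{d-1}$, which is at most $1/8$ for a suitable $\epsilon$. Since $\Pr(|\F(\X)|\geq1/2)=1/2$, we conclude that $\big||\Fn(\X)|-|\F(\X)|\big|>\epsilon\eta$ with probability at least $1/4$. The lower bound now follows from \eqref{L1}.
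\end{proof}

Our last result concerns the limit distribution of the remainder. On the real line, Kiefer's limit at a fixed quantile is a scale mixture of normal distributions. We show that, for Lipschitz scores in high dimension, the variance $\Var_\PP f_n$ concentrates and the limit is normal. No smoothness of $\F$ is needed. Put
$$V_n(g):=\Var_\PP\big(g\circ\Fn-g\circ\F\big).$$

\begin{Proposition}\label{prop:clt}
Assume that $\PP$ has compact convex support $\mathcal X$ and that $p$ is bounded away from zero and infinity on $\mathcal X$.

(i) Let $g$ be Lipschitz, and let $\tau_n>0$ satisfy $\sqrt n\,\tau_n\to\infty$ and $\E V_n(g)/\tau_n\to\sigma^2\in[0,\infty)$. Then $\rho_n(g)/\sqrt{\tau_n}$ converges weakly to $\mathcal N(0,\sigma^2)$.

(ii) Let $d\geq5$, and let $\boldsymbol\rho_n\in\R^d$ be the remainder for the Wilcoxon score $g(\uu)=\uu$. Put $\Sigma_n:=\E\operatorname{Cov}_\PP(\Fn-\F)$ and $\tau_n:=\operatorname{tr}\Sigma_n$. Then $\tau_n\geq c\,n^{-2/d}$ for some $c>0$, and $\boldsymbol\rho_n/\sqrt{\tau_n}$ converges weakly to $\mathcal N(\mathbf 0,\Sigma)$ along every subsequence on which $\Sigma_n/\tau_n\to\Sigma$.
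\end{Proposition}

\begin{proof}
{\it Step 1: dependence on the cell probabilities.} For a probability vector $m=(m_0,\ldots,m_n)$ with positive entries, let $\mathbf F_m$ be the optimal map from $\PP$ to $\mu_m:=\sum_km_k\delta_{\uu_k}$. It is the gradient of a function $\phi_m=\max_k(\langle\cdot,\uu_k\rangle-\psi_m(\uu_k))$, where $\psi_m=\phi_m^*$ on the grid. By uniqueness, $\Fn=\mathbf F_D$ $\PP$-a.e. Given two such vectors $m$ and $m'$, put $\theta:=\psi_m-\psi_{m'}$ and
$$G:=\sum_k\theta(\uu_k)(m'_k-m_k).$$
A direct computation shows that $G$ is the sum of two nonnegative terms: the duality gap $\int[\phi_m(\x)+\psi_m(\mathbf F_{m'}(\x))-\langle\x,\mathbf F_{m'}(\x)\rangle]\,d\PP(\x)$, and the same gap with $m$ and $m'$ exchanged.

We use the strong convexity inequality of Delalande and M\'erigot \cite[Theorem~2.1]{DM}. It states that $\Var_{(\mu_m+\mu_{m'})/2}\theta\leq CG$, where $C$ depends only on $d$, the bounds on $p$, and the range on $\mathcal X$ of the two potentials, normalized to have mean zero. That range is at most $2\operatorname{diam}\mathcal X$ here. Since $G$ is unchanged when a constant is added to $\theta$, the Cauchy--Schwarz inequality gives
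$$G\leq2\big(\Var_{(\mu_m+\mu_{m'})/2}\theta\big)^{1/2}\,\big|\sqrt m-\sqrt{m'}\big|\leq C\sqrt G\,\big|\sqrt m-\sqrt{m'}\big|,$$
with square roots taken coordinatewise. By Lemma~\ref{lem:gap},
\begin{equation}\label{hellinger}
\int|\mathbf F_m-\mathbf F_{m'}|\,d\PP\leq C\sqrt G\leq C\,\big|\sqrt m-\sqrt{m'}\big| .
\end{equation}

{\it Step 2: concentration of $V_n(g)$.} By Proposition~\ref{prop:xu}, $D$ is distributed as $(|z_0|^2,\ldots,|z_n|^2)$, with $z$ uniform on the unit sphere of $\mathbb C^N$. The score $g$ is Lipschitz and bounded on $\B$. By \eqref{hellinger}, $V_n(g)$ is therefore distributed as a $C$-Lipschitz function of $z$. Concentration on the sphere \cite{Ledoux} yields
\begin{equation}\label{conc}
\E\exp\big\{q\,(V_n(g)-\E V_n(g))\big\}\leq e^{Cq^2/n}\qquad\text{for all }q\in\R .
\end{equation}
Since $n\tau_n^2\to\infty$, it follows that $V_n(g)/\tau_n\to\sigma^2$ in probability, and that $\E e^{qV_n(g)/\tau_n}$ is bounded in $n$ for each $q>0$.

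{\it Step 3: proof of (i).} Put $\bar\rho_n:=\rho_n(g)/\sqrt{\tau_n}$ and $h:=g\circ\F$. Fix $t\in\R$ and let $s:=t/\sqrt{N\tau_n}$. Then $s\to0$ and $sT(g,h)=t\bar\rho_n$. The functions $f_n$ are uniformly bounded, so
$$N\kappa_n(s)=\frac{t^2}2\,\frac{V_n(g)}{\tau_n}\,(1+o(1))$$
uniformly in the sample. The Cauchy--Schwarz inequality and \eqref{wald} at $2s$ give
$$\E e^{-t\bar\rho_n}\leq\big(\E e^{-2t\bar\rho_n-N\kappa_n(2s)}\big)^{1/2}\big(\E e^{N\kappa_n(2s)}\big)^{1/2}\leq\big(\E e^{N\kappa_n(2s)}\big)^{1/2},$$
which is bounded in $n$ by Step~2. As $t$ is arbitrary, $e^{-t\bar\rho_n}$ is bounded in $L^2$. Moreover, $e^{-N\kappa_n(s)}$ takes values in $[0,1]$ and tends to $e^{-t^2\sigma^2/2}$ in probability, hence in $L^2$. Using \eqref{wald} once more,
$$e^{-t^2\sigma^2/2}\,\E e^{-t\bar\rho_n}=\E e^{-t\bar\rho_n-N\kappa_n(s)}+o(1)=\big(\PP e^{-s(h-\PP h)}\big)^{-1}+o(1)\to1 .$$
The moment generating functions thus converge to that of $\mathcal N(0,\sigma^2)$.

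{\it Step 4: proof of (ii).} The trace of $\operatorname{Cov}_\PP(\Fn-\F)$ is $\int|\F-(\Fn-\mathbf c)|^2d\PP$ for some vector $\mathbf c$, and $\Fn-\mathbf c$ takes at most $N$ values. The density of $\U$ is bounded on $\{|\uu|\geq1/2\}$, a set of probability $1/2$. For a small fixed $\epsilon$, any $N$ balls of radius $\epsilon N^{-1/d}$ therefore cover a part of this set of probability at most $1/4$. Hence $\tau_n\geq\epsilon^2N^{-2/d}/4$, and $\sqrt n\,\tau_n\to\infty$ when $d\geq5$. The proof of {\it (i)} is valid along subsequences. Applying it to the linear scores $\langle\mathbf a,\cdot\rangle$, $\mathbf a\in\R^d$, and using the Cram\'er--Wold device completes the proof.
\end{proof}

The limit distribution of $\boldsymbol\rho_n$ for $d=2,3,4$, and that of $\rho_n(r)$ at a fixed order $r$ for $d\geq2$, are not determined here.

\begin{thebibliography}{99}

\bibitem{AGG} M. Akian, S. Gaubert and A. Guterman. Tropical Cramer determinants revisited. \emph{Contemp. Math.} 616 (2014), 1--45.

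\bibitem{Bahadur} R. R. Bahadur. A note on quantiles in large samples. \emph{Ann. Math. Statist.} 37 (1966), 577--580.

\bibitem{CGHH} V. Chernozhukov, A. Galichon, M. Hallin and M. Henry. Monge--Kantorovich depth, quantiles, ranks and signs. \emph{Ann. Statist.} 45 (2017), 223--256.

\bibitem{Chung} K. L. Chung. An estimate concerning the Kolmogoroff limit distribution. \emph{Trans. Amer. Math. Soc.} 67 (1949), 36--50.

\bibitem{DGS} N. Deb, P. Ghosal and B. Sen. Rates of estimation of optimal transport maps using plug-in estimators via barycentric projections. \emph{Adv. Neural Inf. Process. Syst.} 34 (2021).

\bibitem{DM} A. Delalande and Q. M\'erigot. Quantitative stability of optimal transport maps under variations of the target measure. \emph{Duke Math. J.} 172 (2023); arXiv:2103.05934.

\bibitem{dBG} E. del Barrio and A. Gonz\'alez-Sanz. Regularity of center-outward distribution functions in non-convex domains. \emph{Adv. Nonlinear Stud.} 24 (2024).

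\bibitem{dBGH} E. del Barrio, A. Gonz\'alez-Sanz and M. Hallin. A note on the regularity of optimal-transport-based center-outward distribution and quantile functions. \emph{J. Multivariate Anal.} 180 (2020), 104671.

\bibitem{Figalli} A. Figalli. On the continuity of center-outward distribution and quantile functions. \emph{Nonlinear Anal.} 177 (2018), 413--421.

\bibitem{GhosalSen} P. Ghosal and B. Sen. Multivariate ranks and quantiles using optimal transport: consistency, rates and nonparametric testing. \emph{Ann. Statist.} 50 (2022), 1012--1037.

\bibitem{GoldmanTrevisan} M. Goldman and D. Trevisan. Convergence of asymptotic costs for random Euclidean matching problems. \emph{Probab. Math. Phys.} 2 (2021); arXiv:2009.04128.

\bibitem{GMS} A. Gonz\'alez-Sanz, G. Mordant and S. Sheng. Empirical optimal transport potentials: fast rates and a functional central limit theorem. arXiv:2608.00649 (2026).

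\bibitem{GSWA} A. Gonz\'alez-Sanz, S. Sheng, B. Wu and M. Avella Medina. The influence function of transport-based quantiles. arXiv:2607.19080 (2026).

\bibitem{GHKR} J. A. Griepentrog, W. H\"oppner, H.-C. Kaiser and J. Rehberg. A bi-Lipschitz continuous, volume preserving map from the unit ball onto a cube. \emph{Note Mat.} 28 (2008), 177--193.

\bibitem{HdBCM} M. Hallin, E. del Barrio, J. Cuesta-Albertos and C. Matr\'an. Distribution and quantile functions, ranks and signs in dimension $d$: a measure transportation approach. \emph{Ann. Statist.} 49 (2021), 1139--1165.

\bibitem{Kiefer} J. Kiefer. Deviations between the sample quantile process and the sample df. In \emph{Nonparametric Techniques in Statistical Inference}, Cambridge University Press (1970), 299--319.

\bibitem{Ledoux} M. Ledoux. \emph{The Concentration of Measure Phenomenon}. American Mathematical Society (2001).

\bibitem{LiNochetto} W. Li and R. H. Nochetto. Quantitative stability and error estimates for optimal transport plans. \emph{IMA J. Numer. Anal.} 41 (2021), 1941--1965.

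\bibitem{SmoothCLT} T. Manole, S. Balakrishnan, J. Niles-Weed and L. Wasserman. Central limit theorems for smooth optimal transport maps. arXiv:2312.12407 (2023).

\bibitem{Plugin} T. Manole, S. Balakrishnan, J. Niles-Weed and L. Wasserman. Plugin estimation of smooth optimal transport maps. \emph{Ann. Statist.} 52 (2024), 966--998.

\bibitem{McCann} R. J. McCann. Existence and uniqueness of monotone measure-preserving maps. \emph{Duke Math. J.} 80 (1995), 309--323.

\bibitem{Ndiaye} E. Ndiaye. Beyond uncertainty sets: leveraging optimal transport to extend conformal predictive distributions to multivariate settings. arXiv:2511.15146 (2025).

\bibitem{Rao} R. Ranga Rao. Relations between weak and uniform convergence of measures with applications. \emph{Ann. Math. Statist.} 33 (1962), 659--680.

\bibitem{vdVW} A. W. van der Vaart and J. A. Wellner. \emph{Weak Convergence and Empirical Processes}. Springer (1996).

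\bibitem{Xu} Y. Xu. Random matching between distinct distributions in two dimensions. arXiv:2610.40509 (2026).

\end{thebibliography}

\end{document}
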